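\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\pA}{\mathbf{A}^+}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\edge}{\ \rule[0.5ex]{0.5cm}{0.55pt}\ }

\title{On the isomorphism problem for generalized Baumslag--Solitar groups: almost all one-vertex graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
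We solve the isomorphism problem for almost all generalized Baumslag--Solitar (GBS) graphs with one vertex. For every number of edges and every finite set of primes, a graph with random exponents is \emph{generic} with probability tending to $1$, and generic graphs are classified by computable invariants. One of these invariants is a relative version of the limit angle. It occurs for graphs with more than two edges, even when there is a single minimal point.
\end{abstract}

\section{Introduction}

A generalized Baumslag--Solitar (GBS) group is the fundamental group of a finite graph of infinite cyclic groups. One such group can have infinitely many reduced splittings, which makes it hard to recognize. Algorithms are known when there is no non-trivial integral modulus \cite{For06}, when the graph has first Betti number at most one \cite{CF08}, when there is one mobile edge \cite{Dud17}, and for non-ascending groups given by one vertex and three edges \cite{Wan25}.

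Ascari, Casals-Ruiz and Kazachkov reduced the problem to a short list of moves, and essentially to graphs with one vertex \cite{ACK1}. They then settled two cases: graphs with one quasi-conjugacy class and full-support gaps \cite{ACK2}, and graphs with one vertex and two edges \cite{ACK3}.

Ascari and Caraceni \cite{AC26} measured how far these methods reach. In their model one fixes the number $E$ of edges and a set of $D$ primes. The signs of the labels are uniform, their exponents are uniform in $\{0,\dots,N-1\}$, and $N\to\infty$. For one vertex, they show that if $E\ge e^{9D}$ then the algorithm of \cite{ACK2} applies with limiting probability at least $1-E^{-1/4}$. They also observe that the graph tends to be rigid when $D$ is very large compared with $E$. In general, however, a random graph has several quasi-conjugacy classes, and the lower ones act on the top one. We treat all values of $E$ and $D$, and obtain probability $1$. A GBS graph with one vertex will be called a \emph{rose}.

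\begin{introthm}[Theorems \ref{thm:algorithm} and \ref{thm:density}]\label{thmA}
There is a class of roses, called \emph{generic}, with the following properties.
\begin{enumerate}
\item There is a partial algorithm which takes two roses, never gives a wrong answer, and decides whether their groups are isomorphic whenever both roses are generic.
\item For every $E\ge3$ and every set of $D\ge1$ primes, the proportion of generic roses among those with $E$ edges and exponents less than $N$ tends to $1$ as $N\to\infty$.
\end{enumerate}
\end{introthm}

The algorithm handles \emph{every} pair of generic roses, not just independently sampled pairs. Roses with two edges are covered by \cite{ACK3}.

\paragraph{Description of the invariants.} The edges of a generic rose are of two kinds. The \emph{lower} edges have only finitely many possible positions. The $m$ \emph{top} edges lie in a single quasi-conjugacy class. The moduli of the lower edges generate a group $L$, and those of all the edges generate a group $M$. Modulo the lower edges, the top class has $\mu\le m$ isolated minimal points, which we call \emph{anchors}. The \emph{linear invariants} record which powers of the vertex generator are conjugate, and which conjugacy classes contain the edges.

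\begin{introthm}[Propositions \ref{prop:rigid}, \ref{prop:flexible} and \ref{prop:angle}]\label{thmB}
Consider generic roses with given linear invariants and a given lower part up to moves. They fall into the following four types, which are isomorphism invariants.
\begin{enumerate}
\item \emph{Frozen}: no two top edges interact. These are classified by the top edges, up to signs and slides over lower edges.
\item \emph{Rigid}: not frozen, with $m=\mu$, and with $t\ge1$ rigid cycles. These are classified by the vectors of the rigid cycles, up to variation, and by a volume in the $(m-t)$-th exterior power of a quotient of $M/L$.
\item \emph{Flexible}: neither of the above, and either $m\ge3$ or $L$ contains a strictly positive vector. These are classified by a volume in $\Lambda^m(M/L)$, taken up to sign if $m>\mu$.
\item \emph{Angular}: the remaining ones, which have $m=2$. Two of these are isomorphic exactly when the top edges of one, in normal form, come from a basis in the limit angle of the other.
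\end{enumerate}
\end{introthm}

Most of these invariants have ancestors in the absence of lower edges. Rigid cycles and volumes are relative forms of the rigid vectors, the determinant and the assignment map of \cite{ACK2}, and limit angles come from \cite{ACK3}. Lower edges add two features. A rigid vector can change as it is carried from one anchor to another. Moreover, limit angles appear with a single anchor.

\begin{ex}\label{ex:intro}
For $k=1,2$, let $\Gamma_k$ be the rose whose three edges are labelled
\[
(2\cdot3^6,\ 2^6\cdot3),\qquad(6^7,\ 6^{7+k}),\qquad(6^{10},\ 2^{11}3^{16}).
\]
These roses have the same linear invariants and volume, and their only anchor is $6^7$. Their groups are not isomorphic; see Example \ref{ex:proof}.
\end{ex}

The main obstacle in Theorem \ref{thmA}(2) is that a long sequence of moves can create coincidences among exponents that were initially unrelated. We show that almost surely each relevant conjugacy class is either finite and in general position, or contains two points whose difference is strictly positive (Lemma \ref{lem:dichotomy}). In both cases a bounded amount of information suffices.

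We do not solve the isomorphism problem for all GBS groups. Both inputs have to be generic, graphs with several vertices are not treated, and we obtain no rate of convergence in Theorem \ref{thmA}(2).

\section{GBS graphs with one vertex}

\subsection{Affine representation and moves}

From now on, roses have $E\ge3$ edges and no label $\pm1$. We use the affine representation of \cite{ACK1}. Put $\bA=\bbZ/2\bbZ\oplus\bbZ^D$, and let $\eps$ generate $\bbZ/2\bbZ$. A label is recorded by its sign and its exponents. It is thus a point of the set $\pA$ of elements whose $D$ integer coordinates are non-negative.

We write $x\le y$ if $y-x\in\pA$, and $u\gg0$ if all integer coordinates of $u$ are positive. An edge is an unordered pair $p\edge q$ of points of $\pA$, its \emph{ends}. Once it is oriented from $p$ to $q$, it has \emph{base} $p$, \emph{head} $q$ and \emph{vector} $q-p$.

A \emph{sign-change} adds $\eps$ to both ends of an edge. The other moves involve two distinct edges. Below, $u,u',w,w'\in\pA$ and $k\ge0$.
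\begin{itemize}
\item A \emph{slide} over $p\edge q$ moves an end of another edge from $p+w$ to $q+w$.
\item A \emph{swap} replaces $p\edge p+u$ and $q\edge q+u'$ by $p\edge p+u'$ and $q\edge q+u$. It requires $p\le q$, $q\le p+ku$ and $q\le p+ku'$.
\item A \emph{connection} replaces $p\edge p+u$ and $q\edge p+w$ by $p\edge q+w'$ and $q\edge q+u$. It requires $w+w'=ku$.
\end{itemize}
All moves are reversible. Roses related by moves are called \emph{equivalent}.

\begin{thm}[{\cite[Theorem A]{ACK1}}]\label{thm:moves}
Two roses with no label $\pm1$ define isomorphic groups if and only if they are equivalent.
\end{thm}

Indeed, such roses are totally reduced and admit no induction move, and a vertex sign-change is a product of edge sign-changes. In particular, the number of edges and the set of primes are invariants.

\subsection{Saturated points}

For a set $F$ of edges, let $\sim_F$ be the equivalence relation on $\pA$ generated by $p+w\sim_Fq+w$, for $p\edge q$ in $F$ and $w\in\pA$. It is decidable, being the word problem of a commutative monoid \cite{MM82}. An end of an edge outside $F$ can be slid to any $\sim_F$-equivalent point. Let $M_F\le\bA$ be generated by the vectors of the edges of $F$.

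A point $x$ is \textbf{$F$-saturated} if $x\sim_Fx+u$ for some $u\gg0$. This property passes to equivalent points and to larger points. To \textbf{push} an $F$-saturated end of an edge outside $F$ is to slide it to $x+ku$ with $k$ large.

\begin{lem}\label{lem:saturated}
If $x,y$ are $F$-saturated and $x-y\in M_F$, then $x\sim_Fy$.
\end{lem}
\begin{proof}
For each $z\in M_F$, we have $p\sim_Fp+z$ once all coordinates of $p$ are large. Let $x\sim_Fx+u$ and $y\sim_Fy+u'$ with $u,u'\gg0$. For large $k$ we get
$x\sim_Fx+ku\sim_Fy+ku\sim_Fy+ku+ku'\sim_Fy+ku'\sim_Fy$.
\end{proof}

\begin{lem}\label{lem:pump}
Let the edges outside $F$ be $b_i\edge b_i+x_i$, for $1\le i\le k$. Let $g\in\SL_k(\bbZ)$, and let $(x_i')$ be congruent to $g\cdot(x_i)$ modulo $M_F$. If all the points $b_i+x_i$ and $b_i+x_i'$ are $F$-saturated, then slides change $(x_i)$ into $(x_i')$, keeping the bases fixed.
\end{lem}
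\begin{proof}
Let $b_i+x_i\sim_Fb_i+x_i+u$ with $u\gg0$. Apply Lemma \ref{lem:saturated} to the set of all edges but the $i$-th. For $j\neq i$ and large $n$, it lets us replace $x_i$ by $x_i\pm x_j+nu$, and the new head is $F$-saturated. These operations generate $\SL_k(\bbZ)$ modulo $M_F$. We finish by applying Lemma \ref{lem:saturated} to $F$.
\end{proof}

We also use the following form of the classification of generating tuples in abelian groups; see \cite{DG99,Oan11} and \cite{ACK2}.

\begin{lem}\label{lem:wedge}
Two generating $k$-tuples of an abelian group $B$ lie in the same $\SL_k(\bbZ)$-orbit if and only if they have the same exterior product in $\Lambda^kB$.
\end{lem}

\subsection{Top edges and lower edges}

Write $\sim$ and $M$ when $F$ is the set of all edges. The \emph{class} of an edge is the $\sim$-class of its ends, up to adding $\eps$. Each move visibly preserves $\sim$ and the multiset of classes of the edges. These are the \textbf{linear invariants}.

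Let $Q$ be the set of points that are saturated for the set of all edges. An edge is a \textbf{top} edge if its ends lie in $Q$, and a \textbf{lower} edge otherwise. Let $m$ be the number of top edges. Write $\approx$ and $L$ when $F$ is the set of lower edges, and call $F$-saturated points \emph{$\approx$-saturated}. We write $x\sqsubseteq y$ if $y\approx x+w$ for some $w\in\pA$. This is a preorder.

The next lemma is a special case of the independence of quasi-conjugacy classes \cite{ACK2}.

\begin{lem}\label{lem:independence}
The objects $Q,\approx,L,M$ depend only on $\sim$. Two roses with the same relation $\sim$ are equivalent if and only if both of the following hold.
\begin{enumerate}
\item Their lower edges are related by moves.
\item Their top edges are related by moves and by replacing ends with $\approx$-equivalent points.
\end{enumerate}
\end{lem}
\begin{proof}
The set $Q$ is closed under $\sim$ and under passing to larger points. Hence a chain joining two points outside $Q$ uses only lower edges. It follows that $\approx$ is generated by the translates of the pairs $x\sim y$ with $x\notin Q$. It also follows that a lower edge cannot slide over a top edge. In a swap or a connection, $p\in Q$ if and only if $q\in Q$. So the only moves mixing the two kinds of edges are slides of top edges over lower edges, and their effect depends only on $\approx$.
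\end{proof}

When (2) holds we say that the \emph{top parts are equivalent}.

\begin{defn}\label{def:generic}
A rose is \textbf{generic} if it satisfies the following two conditions, together with {\rm(G3)} of Section \ref{sec:rigid} and {\rm(G4)} of Section \ref{sec:directions}.
\begin{itemize}
\item[\rm(G1)] The ends of the lower edges have finite $\sim$-classes.
\item[\rm(G2)] Each end of a top edge is either $\approx$-saturated or has a finite $\approx$-class. The finite classes of different ends are disjoint, and any two distinct points of their union differ in every integer coordinate.
\end{itemize}
\end{defn}

Under (G1), the ends of the lower edges stay in a finite set along any sequence of moves. Thus condition (1) of Lemma \ref{lem:independence} is decided by a finite search.

\subsection{Anchors}

Assume (G1) and (G2). An \textbf{anchor} is an end $a$ of a top edge which is not $\approx$-saturated, and such that no other end $y$ of a top edge satisfies $y\sqsubseteq a$. Let $a_1,\dots,a_\mu$ be the anchors. The \emph{region} $R_i$ consists of the points that are $\approx$-equivalent to $a_i$ or to $a_i+\eps$.

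\begin{lem}\label{lem:anchors}
If $\mu=0$, all ends of top edges are $\approx$-saturated. If $\mu\ge1$, the following hold.
\begin{enumerate}
\item Each end of a top edge is an anchor, or is $\approx a_i+w$ for some $i$ and some $w\gg0$. Each point of $Q$ is $\sqsupseteq$ an anchor.
\item The regions are disjoint. If $y\in Q$, $w\in\pA$ and $y+w\in R_i$, then $y\in R_i$ and $w\in\{0,\eps\}$.
\item The anchors belong to distinct edges.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x\neq y$ be ends that are not $\approx$-saturated, with $x\approx y+w$ and $w\in\pA$. Then $w\gg0$ by (G2). So $\sqsubseteq$ is antisymmetric on such ends, and each of them is $\sqsupseteq$ an anchor. A $\approx$-saturated point can be pushed above any given point. A point of $Q$ that is not $\approx$-saturated has a $\sim$-chain using a top edge, so it is $\sqsupseteq$ an end of a top edge. This proves the first sentence and (1).

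The regions are disjoint by the definition of an anchor. For the rest of (2), write $y\approx a_j+w'$. Then $a_i\approx a_j+w'+w+\eta$ with $\eta\in\{0,\eps\}$, so $j=i$. As $a_i$ is not $\approx$-saturated, (G2) gives $w'+w+\eta=0$.

Finally, a point $\approx a_i$ lies above an end of a top edge only if both the point and the end are $a_i$. So if $a_i\edge a_j$ were an edge, the $\sim$-class of $a_i$ would be the union of two finite $\approx$-classes. This is impossible, since $a_i\in Q$.
\end{proof}

The regions are the $\sqsubseteq$-minimal classes of points of $Q$ that are not $\approx$-saturated. They therefore depend only on $\sim$. When comparing two roses we use the same $a_1,\dots,a_\mu$ for both. In any rose with the given relation $\sim$, each $a_i$ is $\sqsupseteq$ an end of a top edge, and by (2) this end lies in $R_i$.

For $i\le\mu$, we write the edge with end $a_i$ as $a_i\edge q_i$, with vector $x_i=q_i-a_i$. The other $m-\mu$ top edges are called \textbf{floating}. We orient them arbitrarily and call their vectors $x_{\mu+1},\dots,x_m$.

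\section{Rigid cycles and volumes}

\subsection{Graphs without floating edges}

In this subsection and the next, $m=\mu\ge2$. A \emph{configuration} is a tuple of heads $(q_1,\dots,q_m)$, each considered up to $\approx$.

\begin{lem}\label{lem:anchored}
The top parts of two roses satisfying {\rm(G1)} and {\rm(G2)} are equivalent if and only if their configurations are related by the following operations and their inverses, where $i\ne j$.
\begin{itemize}
\item[\rm(S)] Replace $q_i\approx a_j+w$ by $q_j+w$.
\item[\rm(C)] Replace $(q_i,q_j)\approx(a_i+u,\,a_i+w)$ by $(a_j+w',\,a_j+u)$, where $w+w'=ku$.
\end{itemize}
\end{lem}
\begin{proof}
Both operations are moves. Conversely, along a sequence of moves we maintain a bijection $i\mapsto e_i$ with the top edges, together with a base of $e_i$ lying in $R_i$. We normalize this base to be $\approx a_i$ by a sign-change. By Lemma \ref{lem:anchors}(1), these choices are forced at the end of the sequence.

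A slide of a head is (S) or its inverse. Suppose that the base of $e_i$ slides over $e_j$. By Lemma \ref{lem:anchors}(2), $q_j\approx a_i+\eta$ with $\eta\in\{0,\eps\}$. Exchange the names of the two edges after the slide. The new heads at $a_i,a_j$ are then $a_j+\eta$ and $q_i+\eta$. We get the same result by sliding $q_j$ over $e_i$, and then sliding $q_i$ backwards over the new $e_j$.

By Lemma \ref{lem:anchors}(2), a top edge $p\edge p+u$ with $u\in\pA$ has its base in the region of $p$. The same statement shows that a swap would involve two edges based in the same region, so no swap occurs. In a connection, let $p\in R_i$. The point $p+w$ is in no region other than $R_i$, so $q$ is the base of the second edge. After normalizing signs, the move is (C).
\end{proof}

We call a rose \textbf{frozen} if $m\le1$, or if $m=\mu\ge2$ and $a_j\not\sqsubseteq q_i$ for all $i\ne j$. In the second case neither (S), its inverse, nor (C) applies. Thus the top edges of a frozen rose can change only by sign-changes and $\approx$.

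\subsection{Rigid cycles}\label{sec:rigid}

Two vectors $u,u'\in\pA$ are \textbf{variants} if they are joined by a chain $u=u_0,\dots,u_n=u'$ in $\pA$, where each step satisfies $a_i+u_s\approx a_i+u_{s+1}$ for some $i$. They are \textbf{strict variants} if the chain can be chosen with all $u_s\gg0$. A vector $u$ is \emph{isolated} if $a_j\not\sqsubseteq a_i+u$ for all $i\ne j$. It is \textbf{rigid} if all its variants are isolated.

A \textbf{cycle} of a configuration is a cyclic sequence of $k\ge1$ distinct indices $i_s$ with $q_{i_s}\approx a_{i_{s+1}}+w_s$ and $w_s\in\pA$. Its \emph{vector} is $\sum w_s$, which is well defined up to variants. Its \emph{chain} is $\sum e_{i_s}\in\bbZ^m$. The homomorphism $x:\bbZ^m\to M/L$ given by $e_i\mapsto x_i$ sends the chain to the class of the vector. A cycle is \textbf{rigid} if its vector is rigid.

\begin{itemize}
\item[\rm(G3)] If $m=\mu\ge2$, we can write $q_i\approx a_{f(i)}+w_i$ with $w_i\gg0$ so that the vector $u$ of each cycle of the map $f$ has the following property. Either $u$ has finitely many variants, all $\gg0$, or some strict variant of $u$ is not isolated.
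\end{itemize}

In a rigid cycle with vector $u$ we have $w_s\le u$. Hence $a_{i_{s+1}}$ is the only anchor $\sqsubseteq q_{i_s}$. In particular, distinct rigid cycles are disjoint.

Suppose that the rose is not frozen. Order its rigid cycles, and let $c_1,\dots,c_t$ be their chains; we have $0\le t<m$. Let $L'$ be generated by $L$ and the vectors of these cycles. Complete the chains to a basis $c_1,\dots,c_t,d_1,\dots,d_{m-t}$ of determinant $1$. The \textbf{volume} is
\[
\omega=x(d_1)\wedge\dots\wedge x(d_{m-t})\in\Lambda^{m-t}(M/L').
\]
It does not depend on the choice of the $d_i$.

\begin{lem}\label{lem:invariance}
The operations {\rm(S)} and {\rm(C)} induce bijections between the rigid cycles before and after. These bijections preserve the vectors up to variants, and they preserve the volume.
\end{lem}
\begin{proof}
Consider (S). Cycles avoiding $i$ are unaffected. In a rigid cycle through $i$, the successor of $i$ must be $j$, and skipping $j$ gives a cycle of the new configuration with the same vector. Conversely, take a rigid cycle through $i$ in the new configuration, where $i$ has successor $l$. Then $a_l$ is the only anchor $\sqsubseteq q_j+w$, and hence the only one $\sqsubseteq q_j$. So $j$ is not on the cycle, as $l$ would otherwise have two predecessors. Inserting $j$ gives a cycle of the old configuration whose vector is a variant.

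Consider (C). We have $a_i\sqsubseteq q_i$ and $a_i\sqsubseteq q_j$. So the only possible rigid cycle meeting $\{i,j\}$ is $(i)$, with vector $u$. It becomes $(j)$, with the same vector, and the situation is symmetric.

The operations change the basis of $\bbZ^m$ by $e_i\mapsto e_i+e_j$ and by $(e_i,e_j)\mapsto(ke_i-e_j,e_i)$ respectively. Both changes have determinant $1$, are compatible with $x$, and identify the chains of corresponding cycles. So the volume is preserved.
\end{proof}

If $m>\mu$, we define the volume to be $\pm x_1\wedge\dots\wedge x_m\in\Lambda^m(M/L)$. It is invariant, because every move changes $(x_i)$ by an element of $\mathrm{GL}_m(\bbZ)$ modulo $L$. In this case we agree that there are no rigid cycles.

\subsection{Normal forms}

Let $m\ge2$ and $\mu\ge1$. A \textbf{token} is an edge $a_i\edge a_i+u$ with $u\gg0$. If such a token is present, every end $\sqsupseteq a_i$ of another edge can be pushed.

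A top part is in \textbf{pumped form} if the following hold:
\begin{itemize}
\item $x_1\gg0$;
\item the heads of all other top edges, and the bases of the floating edges, are $\sqsupseteq a_1$;
\item if $m=\mu$, then $a_2\sqsubseteq q_1$.
\end{itemize}
It is in \textbf{rigid form} if $m=\mu$, some edges but not all are tokens with rigid vectors, and the other heads lie above all the anchors.

\begin{prop}\label{prop:normal}
Let $\Gamma$ be generic and not frozen, with $\mu\ge1$. If $\Gamma$ has a rigid cycle, it can be brought to a rigid form in which every variant of a token is a strict variant. Otherwise it can be brought to pumped form. The procedure is algorithmic.
\end{prop}
\begin{proof}
Write $q_i\approx a_{f(i)}+w_i$ with $w_i\gg0$, using (G3) if $m=\mu$. In each cycle of $f$, slide one head along the other edges of the cycle. This makes one edge of the cycle a token, whose vector is that of the cycle. We \emph{mark} these tokens. Following $f$, slide all the other heads, and both ends of the floating edges, to points above the bases of marked tokens. Then push them above all the anchors. We repeat this pushing whenever necessary.

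CASE 1: $m>\mu$. Push the unmarked edges so that their vectors are $\gg0$. Given a marked token, push the head of a floating edge very far and swap the two edges. The head of the new token lies above all the anchors. After doing this for every marked token, we have a pumped form.

CASE 2: $m=\mu$. If all edges are marked, then, since $\Gamma$ is not frozen, the head of one of them can be moved by $\approx$ and by slides above the base of another. Push it and unmark it. So we may assume that there are both marked and unmarked edges.

Take a marked token at $a_i$ and an unmarked edge at $a_j$, whose head lies above $a_i$. A connection carries the token to $a_j$, and leaves at $a_i$ an edge whose head we can push again. By repeating this and sliding over lower edges, we obtain the following.

\smallskip\noindent
$(*)$ \emph{The marked tokens can be placed at any distinct anchors, and their vectors can be replaced by any strict variants.}
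\smallskip

Suppose that a marked token is not rigid. By (G3) and $(*)$, we may assume that it sits at $a_i$ and that $a_j\sqsubseteq q_i$ for some $j\ne i$. Push all unmarked heads very far. If the edge at $a_j$ is marked, push $q_i$; otherwise slide $q_i$ over that edge. Now $q_i$ lies far above all the anchors. If this was the only marked token, we have a pumped form, and it has no rigid cycle. If not, we unmark it and continue.

If no pumped form is reached, we end with a rigid form, whose rigid cycles are the marked tokens. Their variants are strict by (G3). Lemma \ref{lem:invariance} shows that the outcome is as stated. All the searches involved are finite, again by (G3).
\end{proof}

\subsection{Completeness of the invariants}

In this subsection, $\Gamma$ and $\Delta$ are generic, are not frozen, and have the same linear invariants.

\begin{prop}\label{prop:rigid}
Suppose that $\Gamma$ has a rigid cycle. The top parts of $\Gamma$ and $\Delta$ are equivalent if and only if their rigid cycles can be ordered so that corresponding vectors are variants and the volumes agree.
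\end{prop}
\begin{proof}
Necessity follows from Lemmas \ref{lem:anchored} and \ref{lem:invariance}. For the converse, bring both roses to rigid form. By $(*)$, we may assume that they have the same tokens, at $a_1,\dots,a_t$ and in the given order. The volume of each is then the exterior product of its remaining $m-t$ vectors, and these generate $M/L'$. Apply Lemma \ref{lem:wedge}, and then Lemma \ref{lem:pump} with $F$ consisting of the lower edges and the tokens.
\end{proof}

\begin{lem}\label{lem:floating}
In a pumped form, the base of a floating edge can be moved to any point $\sqsupseteq a_1$ in its coset modulo $M$. The result is a pumped form in which the other edges are unchanged, and the vector of the edge has changed only by an element of the group generated by the other vectors.
\end{lem}
\begin{proof}
Let the edge be $y\edge y+z$, and let $F$ be the set of the other edges. By Lemma \ref{lem:saturated}, each end can be moved to any point $\sqsupseteq a_1$ in its coset modulo $M_F$. Since $M=M_F+\bbZ z$, it remains to translate the edge by $kz$. Push the ends so that $z\gg0$ and both $y$ and $y+kz$ are $\ge a_1$. Swap with the first edge, slide both ends of the floating edge by $kz$ over the new token, and swap back.
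\end{proof}

\begin{prop}\label{prop:flexible}
Suppose that $\Gamma$ and $\Delta$ have no rigid cycle, and that either $m\ge3$ or $L$ contains an element $\gg0$. Their top parts are equivalent if and only if their volumes agree.
\end{prop}
\begin{proof}
We only have to prove sufficiency. If $\mu\ge1$, bring both roses to pumped form. Denote the vectors of $\Delta$ by $x_i'$. The floating edges of the two roses have the same classes. So, after reordering them and changing signs, corresponding bases are congruent modulo $M$. Reversing a floating edge if necessary, Lemma \ref{lem:wedge} gives $g\in\SL_m(\bbZ)$ with $(x_i')\equiv g\cdot(x_i)$ modulo $L$.

CASE 1: $L$ contains an element $\gg0$. (This includes the case $\mu=0$.) All sufficiently large points are $\approx$-saturated. We first make all heads and floating bases $\approx$-saturated. If $\mu=0$, they already are. Otherwise we push them using the first edge, except for $q_1$. If $m=\mu$, we push $q_1$ using the second edge. If $m>\mu$, we swap the first edge with a floating edge of large vector, and push again.

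Lemma \ref{lem:pump} now realizes all of $\SL_m(\bbZ)$ modulo $L$. By Lemma \ref{lem:saturated}, a floating edge can be translated by elements of $L$ and by the vector $x_j$ of any other top edge. Temporarily replacing $x_j$ by its sum with the vector of the floating edge, we can translate by all of $M$. So we can match the floating bases, and then the vectors.

CASE 2: $m\ge3$ and $\mu\ge1$. By Lemma \ref{lem:floating}, we may assume that the floating bases agree and are $\ge a_1$. If $m>\mu$, renumber so that the second edge is floating.

Let $v'$ be the first row of $g$. Choose a basis $f_1=e_1,f_2,\dots,f_m$ of $\bbZ^m$ with $v'\in\gen{f_1,f_2}$, and put $v''=f_3+kf_1$ with $k$ large. Then $v''$ is primitive modulo $f_1$, and $v'$ is primitive modulo $v''$. The group $\SL_{m-1}(\bbZ)$ is transitive on primitive vectors. We apply Lemma \ref{lem:pump} three times, each time with $F$ consisting of the lower edges and one token.

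First, using the first edge, we make the second vector a large element $u''\gg0$ representing $x(v'')$, and we push the remaining heads.

Next we use $u''$ to change the first vector into $x_1'$, keeping the other heads large. If $m=\mu$, this is possible because both $q_1$ and $a_1+x_1'$ are $\sqsupseteq a_2$. If $m>\mu$, we swap the first two edges, change the vector of the floating edge into $x_1'$, and swap back.

The current vectors and the $x_i'$ now come from two bases of $\bbZ^m$ of determinant $1$, both with first element $v'$. A last application of Lemma \ref{lem:pump}, using the first edge, makes them equal.
\end{proof}

\section{Limit angles}

\subsection{Passable directions}\label{sec:directions}

In Sections \ref{sec:directions} and \ref{sec:angle} we assume that $m=2$ and that no element of $L$ is $\gg0$. Then $\mu\in\{1,2\}$. Let $x:\bbZ^2\to M/L$ be defined by the two top edges of $\Gamma$. A \textbf{representative} of $v\in\bbZ^2$ is an element of $\pA$ in the coset $x(v)$.

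If $\mu=2$, a vector $u\in\pA$ \emph{opens right} if $a_2\sqsubseteq a_1+u$, and \emph{opens left} if $a_1\sqsubseteq a_2+u$. An element $v\in\bbZ^2$ is \textbf{passable} if some representative that opens right is a variant of one that opens left. It is \textbf{strictly passable} if these can be chosen to be strict variants.

If $\mu=1$, we agree that every $u\in\pA$ opens both ways. Then $v$ is \textbf{passable} if it has a representative, and \textbf{strictly passable} if it has a representative $\gg0$.

\begin{itemize}
\item[\rm(G4)] If $m=2$ and no element of $L$ is $\gg0$, then $L\cap\pA=\{0\}$. Moreover, there are independent primitive vectors $b^-,b^+\in\bbZ^2$, spanning an open cone $C$, such that:
\begin{enumerate}
\item[(a)] $b^-$ and $b^+$ have no representative, but each has a positive multiple with a representative $\gg0$;
\item[(b)] $C$ contains those of $(1,0),(0,1),(1,1)$ that have a representative;
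\item[(c)] for each primitive $v\in C$, either some representative is $\gg0$ and opens both ways, or all representatives are $\gg0$.
\end{enumerate}
\end{itemize}

By (c), a primitive passable $v\in C$ is strictly passable. Every lattice point of $C$ is the sum of an element of a fixed finite set and a non-negative integer combination of the two multiples in (a). Therefore the first alternative in (c) holds outside a finite set, which can be computed.

Since $L\cap\pA=\{0\}$, there is a linear form $\lambda$ on $\bbR^D$ that has positive coefficients and vanishes on $L$. Hence each $v$ has finitely many representatives, and passability is decidable. We write $\lambda(v)$ for $\lambda(x(v))$. We order the directions in the half-plane $\lambda>0$ by $v<v'$ if $\det(v,v')>0$, and we assume $b^-<b^+$.

Along a sequence of moves, the vector of each oriented top edge changes, modulo $L$, by adding multiples of the other, by a sign, or by exchange with the other. Performing the same changes in $\bbZ^2$, we assign to the top edges a basis of \emph{coordinates} $v_1,v_2\in\bbZ^2$, with $x(v_i)=x_i+L$. If $\mu=2$, this basis has determinant $1$.

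If $\mu=2$, the \textbf{live cycles} of a configuration are the cycle $(1,2)$, when it exists, and each cycle $(i)$ such that $a_i\sqsubseteq q_j$ for $j\ne i$. Their coordinates are $v_1+v_2$ and $v_i$ respectively. If $\mu=1$, a live cycle is a top edge based in $R_1$. In both cases the coordinate of a live cycle has a representative. A rose that is not frozen has a live cycle.

Let $l$ be a primitive non-passable vector with $\lambda(l)>0$. Consider a live cycle with coordinate $v$ and vector $u$. It is \emph{on the left of $l$} if $\lambda(v)>0$ and either $v<l$, or $v=l$ and a variant of $u$ opens left. Being \emph{on the right of $l$} is defined symmetrically.

\begin{lem}\label{lem:barrier}
If one live cycle is on the left of $l$, then so is every live cycle obtained after any sequence of moves. The same holds on the right.
\end{lem}
\begin{proof}
CASE 1: $\mu=2$. Each operation of Lemma \ref{lem:anchored} carries some live cycle to a live cycle with the same coordinate and vector. For (C), this is the cycle $(i)$. For (S), if $a_j\sqsubseteq q_j$, it is the cycle $(j)$. Otherwise $a_i\sqsubseteq q_j$, and the cycle $(1,2)$ becomes the live cycle $(i)$. So it is enough to compare the live cycles of a single configuration.

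If $(1)$ and $(2)$ are both live, then so is $(1,2)$. Suppose that $(1)$ and $(1,2)$ are live. The vector of $(1)$ opens right. Writing $q_1\approx a_2+w$ and $q_2\approx a_1+w'$, we have $a_2+w+w'\approx q_1+w'\sqsupseteq a_1$. So the vector of $(1,2)$ opens left. The pair $(1,2),(2)$ is symmetric.

We therefore have to compare cycles $(v,u)$ and $(v',u')$, where $\det(v,v')=1$, $u$ opens right and $u'$ opens left. In particular $\lambda(v),\lambda(v')>0$. If the second is on the left of $l$, then $v<v'\le l$, so the first is too. Suppose that the first is on the left of $l$. Then $v\ne l$, since $l$ is not passable. If $v<l<v'$, then $l=\alpha v+\beta v'$ with integers $\alpha,\beta\ge1$, and $\alpha u+\beta u'$ opens both ways. This is impossible. So $v'\le l$, and the second cycle is on the left of $l$.

CASE 2: $\mu=1$. Let $v<l$ with $\lambda(v)>0$, and let $(v,v')$ be a basis in which both vectors have representatives. If $\lambda(v')=0$, then $v'$ is represented by $0$ or $\eps$, and so is $-v'$. Then $l$ is a non-negative integer combination of $v$ and one of $\pm v'$. If $\lambda(v')>0$ and $v'\ge l$, then $l$ is such a combination of $v$ and $v'$. In both cases $l$ would have a representative. Hence $\lambda(v')>0$ and $v'<l$.

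It remains to see that live cycles are linked by steps in which the coordinates form a basis or agree up to sign. (In the latter case they are equal, since $\lambda\geq0$ on both.) Two live cycles of one rose are linked in this way. So are any live cycles before and after a slide or a swap. In a connection, $p$ or $q$ lies in $R_1$, by Lemma \ref{lem:anchors}(2). So the edge with vector $u$ is a live cycle before or after the move. Its coordinate belongs to both bases, and provides the link.
\end{proof}

\subsection{The limit angle}\label{sec:angle}

Suppose that $\Gamma$ is generic, is not frozen and has no rigid cycle. Bring it to pumped form, and let $v_0$ be the coordinate of the first edge, which is a live cycle. By (G4)(b) and Lemma \ref{lem:barrier} applied to $b^\pm$, we have $v_0\in C$.

Let $l^+$ be the first non-passable primitive vector with $l^+>v_0$, and let $l^-$ be the last one with $l^-\le v_0$. They exist and can be computed, because $b^\pm$ are not passable and $C$ contains only finitely many non-passable primitive vectors. The \textbf{limit angle} of $\Gamma$ is the cone spanned by $l^-$ and $l^+$.

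\begin{prop}\label{prop:angle}
Let $\Delta$ have the same linear invariants as $\Gamma$, and let $x_1',x_2'$ be the vectors of a pumped form of $\Delta$. The top parts are equivalent if and only if there is a basis $(v,v')$ of $\bbZ^2$, of determinant $1$ if $\mu=2$, such that
\[
l^-\le v<l^+,\qquad x(v)=x_1'+L,\qquad x(v')=x_2'+L.
\]
This condition is decidable.
\end{prop}
\begin{proof}
The first edge of a pumped form is a live cycle whose vector opens right. For $\Gamma$, it is on the left of $l^+$ and on the right of $l^-$. Necessity thus follows from Lemma \ref{lem:barrier}.

For sufficiency, we attach to a primitive $v$ two possibly empty sets $\cC^+(v)$ and $\cC^-(v)$ of top parts.

If $\mu=2$, let $\cC^+(v)$ consist of the pumped forms with vectors congruent to $x(v),x(v')$, for any $v'$ with $\det(v,v')=1$. Define $\cC^-(v)$ in the same way with the roles of the anchors exchanged. Thus the second edge is a token that represents $v$ and opens left, $q_1\sqsupseteq a_2$, and the first vector is congruent to $x(v'')$ with $\det(v'',v)=1$.

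If $\mu=1$, let $\cC^+(v)=\cC^-(v)$ consist of the pumped forms whose vectors are congruent to $x(v),x(v')$ for some basis $(v,v')$, and whose floating edge has the same class as that of $\Gamma$.

CLAIM 1: Any two members of $\cC^+(v)$ are equivalent, and likewise for $\cC^-(v)$.
If $\mu=2$, push the second head. By Lemma \ref{lem:pump}, the second edge lets us replace the first vector by any other representative $\gg0$ of $v$ that opens right. The first edge then lets us adjust the second. If $\mu=1$, first match the orientations, signs and bases of the floating edges, using Lemma \ref{lem:floating}. Then argue in the same way, swapping the two edges before and after changing the representative of $v$.

CLAIM 2: If $\det(v,v')=1$ and the sets $\cC^+(v)$ and $\cC^-(v')$ are non-empty, then their members are equivalent.
Choose representatives $u,u'\gg0$ of $v,v'$, opening right and left respectively. If $\mu=2$, the configuration with vectors $u,u'$ lies in both sets. If $\mu=1$, a swap passes from one set to the other.

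CLAIM 3: If $v$ is strictly passable, then $\cC^-(v)$ and $\cC^+(v)$ are non-empty and their members are equivalent.
This is clear if $\mu=1$. If $\mu=2$, start from a token at $a_2$ that opens left. As in $(*)$, carry it along the chain of strict variants to a token at $a_1$ that opens right. The determinant is preserved throughout.

Now $\Gamma\in\cC^+(v_0)$ and $\Delta\in\cC^+(v)$. If $v=v_0$, Claim 1 applies. Otherwise, let $c_0<c_n$ be the two vectors $v_0,v$ in order. Choose primitive vectors $c_0<c_1<\dots<c_n$ with $\det(c_i,c_{i+1})=1$, for instance the Hirzebruch--Jung sequence of their cone \cite[Section 2.6]{Ful93}. The vectors $c_1,\dots,c_n$ lie strictly between $l^-$ and $l^+$, so they are strictly passable. The claims connect $\cC^+(c_0),\cC^-(c_1),\cC^+(c_1),\dots,\cC^+(c_n)$ in turn.

Finally, the limit angle contains finitely many lattice points $v$ with $\lambda(v)=\lambda(x_1')$. For each of them, $v'$ is determined up to sign and multiples of $v$, so the condition on $v'$ is a linear one.
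\end{proof}

\begin{ex}\label{ex:proof}
Consider the roses of Example \ref{ex:intro}. They satisfy (G1) and (G2). The first listed edge is the only lower edge, so $L=\gen{(5,-5)}$, and the only anchor is $(7,7)$. For both roses,
\[
M=\{(s,t):s\equiv t\bmod5\},\qquad Q=\{y:y\sqsupseteq(7,7)\}.
\]
By Lemma \ref{lem:saturated}, their linear invariants agree. The volumes vanish, as $M/L\cong\bbZ$.

Take for $\lambda$ the sum of the coordinates. For $\Gamma_1$ we have $x_1=(1,1)$ and $x_2=(1,6)$, so $\lambda(\alpha,\beta)=2\alpha+7\beta$. The vectors $(5,-1)<(1,0)<(-2,1)$ lie in the half-plane $\lambda>0$. The outer two both map to $(4,-1)+L$, and so have no representative. The only lattice point between them with $\lambda=4$ is $(2,0)$, which is not primitive. But $\Gamma_2$ has a live cycle with vector $(2,2)$. Lemma \ref{lem:barrier}, which does not use (G4)(a)--(c), shows that the groups are not isomorphic.
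\end{ex}

\subsection{The algorithm}

\begin{thm}\label{thm:algorithm}
There is a partial algorithm which halts exactly on the pairs of generic roses, and then decides whether their groups are isomorphic.
\end{thm}
\begin{proof}
Each of (G1)--(G4) has a finite certificate. It consists of finite classes, finite chains and, for (G4), the data in (a) together with a check of finitely many vectors. We first search for these certificates.

Next we compare the sets of primes, the linear invariants and the lower edges. To compare the relations $\sim$, we test whether the ends of each edge of one rose are equivalent in the other. By Theorem \ref{thm:moves} and Lemma \ref{lem:independence}, it remains to compare the top parts.

If one rose is frozen, we compare the top edges up to signs and $\approx$. Otherwise we compute the normal forms of Proposition \ref{prop:normal} when $\mu\ge1$. These determine the rigid cycles, whose variants can be listed by (G3). We conclude by Proposition \ref{prop:rigid}, \ref{prop:flexible} or \ref{prop:angle}.
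\end{proof}

This proof also establishes Theorem \ref{thmB}.

\section{Random GBS graphs}

\subsection{Real exponents}

Ignoring signs, a rose is a point $\xi\in\bbR^{2ED}$, and the relations $\sim_F$ make sense for real $\xi$. A \emph{formal vector} is a formal integer combination of the $2E$ ends. It can be evaluated at any $\xi$. Almost every $\xi$ has algebraically independent coordinates, and we assume this from now on. Since minors are then non-zero, we have the following.

\smallskip\noindent
$(\dagger)$ \emph{If $J$ is a set of coordinates of $\bbR^D$, then any $k\le|J|$ independent formal vectors have linearly independent projections to $\bbR^J$.}
\smallskip

In particular, a non-zero formal vector has no zero coordinate. Moreover, a group of formal vectors of rank at most $|J|$ projects injectively onto a discrete subgroup of $\bbR^J$.

Dickson's lemma fails over the reals, and the next statement replaces it. A \emph{system} consists of finitely many copies of $\bbR^D$ and finitely many edges $p\edge q$ between their points. Each edge identifies $p+w$ with $q+w$ for all $w\ge0$. Saturation is defined as before, within a single copy.

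\begin{lem}\label{lem:dichotomy}
Suppose that the ends of the edges of a system are formal vectors. Then, in each copy, almost every point has a finite class or is saturated.
\end{lem}
\begin{proof}
The set of points with infinite class is closed under passing to larger points. Its boundary meets each line parallel to $\mathbf1=(1,\dots,1)$ at most once, so it has measure zero. It therefore suffices to show that if $x$ has infinite class, then $x+\eta\mathbf1$ is saturated for every $\eta>0$.

The class of $x$ is bounded below. So it contains distinct points $y_0,y_1,\dots$ that lie in one copy and converge in $(-\infty,+\infty]^D$. Their differences are formal vectors. Let $J$ be the set of coordinates with a finite limit. If $J$ is empty, then $y_n-y_0\gg0$ for large $n$, and we are done.

Otherwise, put $\delta=\eta/(10D)$. We may assume that the $J$-projections of the $y_n$ are within $\delta$ of each other in the sup norm. The projections of the vectors $y_n-y_0$ are distinct and converge. By $(\dagger)$, we can choose among these vectors $z_1,\dots,z_{|J|}$ whose projections form a basis of $\bbR^J$.

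Round the points of the segment from $0$ to $\frac\eta2\mathbf1$ in this basis. We obtain a finite path with steps $\pm z_i$, whose $J$-projection stays within $D\delta$ of the segment and ends within $D\delta$ of its endpoint. Start this path at $y_n+\eta\mathbf1$, with $n$ so large that all coordinates outside $J$ stay greater than those of $y_0+\eta\mathbf1$.

Every point of the path is then $\ge y_0$. Since $y_0$ is equivalent to $y_0+z_i$, all points of the path are equivalent. The first is equivalent to $y_0+\eta\mathbf1$, and the last exceeds $y_0+\eta\mathbf1$ in every coordinate. So $y_0+\eta\mathbf1$ is saturated, and hence so is $x+\eta\mathbf1$.
\end{proof}

\subsection{Almost all roses are generic}

\begin{thm}\label{thm:density}
Fix $E\ge3$ and $D\ge1$. The proportion of generic roses among those with exponents in $\{0,\dots,N-1\}$ tends to $1$ as $N\to\infty$.
\end{thm}
\begin{proof}
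We show that almost every $\xi\in(0,1)^{2ED}$ has a neighbourhood with the following property: every rose whose exponents, divided by $N$, lie in it is generic, whatever its signs. The union of these neighbourhoods is an open set of full measure, so the theorem follows.

A finite chain, or a finite class, is certified by the signs of the coordinates of finitely many formal vectors. It therefore persists for all nearby exponents and under rescaling. The signs of the labels play no role, since the $\bbZ/2\bbZ$-component of a formal vector is determined additively. So it suffices to find finite certificates at $\xi$.

We apply Lemma \ref{lem:dichotomy} to points of the form $p+z$, where $p$ is an end on which neither the system nor the formal vector $z$ depends. By Fubini's theorem, its conclusion holds for such a point for almost every $\xi$. There are only countably many such applications, so we may assume that all of them hold.

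STEP 1: (G1) and (G2). If $e\notin F$, each end of $e$ is $F$-saturated or has a finite $\sim_F$-class. Taking for $F$ the set of lower edges and using $(\dagger)$, we get (G2).

Now let $F$ consist of all edges but $e$. If an end of $e$ is $F$-saturated, then $e$ is a top edge. Otherwise both ends have finite $\sim_F$-classes. Suppose that a point $z$ of these classes satisfies $z\ge p$ and $z\ne p$, for an end $p$ of $e$. Then $z\sim p$ and $z-p\gg0$, so $e$ is a top edge. If there is no such $z$, the union of the two classes is the $\sim$-class of $e$, which is thus finite. This gives (G1). It also gives certificates for the partition into top and lower edges, and for the set of anchors.

STEP 2: (G3). Choose $f$ and the $w_i$ as in Lemma \ref{lem:anchors}(1). Consider the system with one central copy of $\bbR^D$, and one further copy for each anchor. The $i$-th copy carries the lower edges, and an edge joins its point $a_i$ to the origin of the central copy. The variants of a vector are the points of its class in the central copy.

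The vector $u$ of a cycle involves a head $q_i$ with coefficient $1$, and the system does not depend on $q_i$. So the class of $u$ is finite or $u$ is saturated. All variants of $u$ are non-zero formal vectors, hence $\gg0$. In the finite case we get the first alternative of (G3). In the saturated case, a finite chain shows that $u+z$ is a strict variant of $u$, for some $z\gg0$. Then so is $u+kz$, which is not isolated when $k$ is large.

STEP 3: (G4). Let $m=2$, so that $L$ has rank $\ell=E-2\ge1$. If $L\otimes\bbR$ meets the open positive orthant, then some formal vector of $L$ is $\gg0$, and (G4) is vacuous nearby. So assume that it does not.

By Gordan's theorem, the cone of non-negative linear forms vanishing on $L$ is non-zero. Let $\varphi$ span an extreme ray of this cone, and let $J$ be its support. Extremality gives $|J|\le\ell+1$, and $(\dagger)$ gives $|J|\geq\ell+1$. So $|J|=\ell+1\ge2$. A non-negative element of $L\otimes\bbR$ vanishes on $J$, and hence is zero by $(\dagger)$. Consequently there is $c>0$ such that each $z\in L\otimes\bbR$ has a coordinate $\le-c\|z\|$. This is an open condition. It implies that $L\cap\pA=\{0\}$ nearby, and that any given $v\in\bbZ^2$ has a finite, locally constant set of formal representatives. For $v\ne0$, these representatives are all $\gg0$.

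Let $K\subset\bbR^2$ be the set of $v$ such that $x(v)+L\otimes\bbR$ meets the open positive orthant. It is the open cone defined by the inequalities $\varphi(x(v))>0$, for $\varphi$ as above. It contains every non-zero lattice point that has a representative. In particular it is non-empty, because $\Gamma$ has a cycle. Each boundary ray of $K$ lies in the kernel of some $\varphi\circ x$, and is irrational by $(\dagger)$.

We claim that there are primitive vectors in $K$ without representatives, in directions arbitrarily close to such a ray. The Hirzebruch--Jung continued fraction of the ray gives primitive vectors $v_n\in K$ whose directions tend to it, with
\[
v_{n-1}+v_{n+1}=k_nv_n,\qquad \varphi(x(v_n))\to0.
\]
Suppose that $v_n$ has a representative $u_n$ for all large $n$. Since $u_n\ge0$, and since $\varphi(u_n)$ and $k_n\varphi(u_n)$ tend to $0$, the $J$-projections of $u_n$ and $k_nu_n$ tend to $0$. The vector $u_{n-1}+u_{n+1}-k_nu_n$ lies in $L$, so by $(\dagger)$ it vanishes for large $n$. The $u_n$ then eventually lie in a group of rank $2$. They are non-zero, and their $J$-projections tend to $0$. As $|J|\ge2$, this contradicts $(\dagger)$, and proves the claim.

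Choose such vectors $b^-$ and $b^+$, close enough to the two rays that (b) holds. They lie in $K$, so (a) holds. As noted after (G4), property (a) gives the first alternative of (c) outside a finite set of vectors. This is certified by finitely many strict inequalities. The remaining vectors have only representatives $\gg0$. All these statements persist in a neighbourhood of $\xi$, which completes the proof.
\end{proof}

\end{document}
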